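\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\JJ}{\mathcal J}
\newcommand{\pp}{\mathbf p}
\newcommand{\op}{\operatorname}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Chern numbers of spheres and symplectic pairs]{Chern numbers of holomorphic spheres and symplectic pairs in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bande and Ghiggini's classification of closed four-manifolds with a
symplectic pair and an embedded symplectic sphere of non-negative self-intersection. It uses
neither a transversality theorem adapted to the pair nor McDuff's classification of rational and
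ruled symplectic manifolds.
\end{abstract}

\maketitle

\section{Introduction}
On a four-manifold $M$, a \emph{symplectic pair} \cite{BK, KM} consists of two closed two-forms
$\omega$ and $\eta$ such that $\omega^2=\eta^2=0$ and $\omega\wedge\eta$ vanishes nowhere. The
kernels of the two forms are tangent to two foliations by surfaces, the \emph{characteristic
foliations}, and they split the tangent bundle:
\[ TM=T\F_\omega\oplus T\F_\eta,\qquad T\F_\omega=\ker\omega,\quad T\F_\eta=\ker\eta. \]
The forms $\Omega_\pm=\omega\pm\eta$ are symplectic, and the splitting is orthogonal for both.
Changing the sign of $\eta$ exchanges $\Omega_+$ and $\Omega_-$, so we only discuss $\Omega_+$.
Throughout, $M$ is closed and connected.

Basic examples come from flat surface bundles over surfaces with area-preserving holonomy. We
refer to \cite{BK, KM} for these and other constructions, and to \cite{N} for a recent
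application to entire curves. Bande and Ghiggini used holomorphic spheres to restrict the
manifolds which carry a symplectic pair. Their first result is an obstruction.

\begin{thm}[{\cite[Theorem~1.1]{BG}}]\label{thm: minimal}
If $(\omega,\eta)$ is a symplectic pair on a closed four-manifold $M$, then $(M,\Omega_+)$ is
minimal: it contains no embedded symplectic sphere of self-intersection $-1$.
\end{thm}

Their main result is the following classification.

\begin{thm}[{\cite[Theorem~1.3]{BG}}]\label{thm: main}
Let $(\omega,\eta)$ be a symplectic pair on a closed four-manifold $M$, and suppose that
$(M,\Omega_+)$ contains an embedded symplectic sphere $S$.
\begin{enumerate}
\item If $S\cdot S=0$, then the leaves of one characteristic foliation are the fibres of a flat
symplectic sphere bundle $M\to\Sigma$ over a surface, and $S$ is isotopic to a fibre.
\item If $S\cdot S>0$, then $(M,\omega,\eta)$ is $S^2\times S^2$ with a product symplectic pair.
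\end{enumerate}
\end{thm}

The proof in \cite{BG} works with almost complex structures $J$ preserving both foliations, and
has three steps. First, a tangency formula of Mu\~noz and Presas, which extends one of Brunella
\cite{Bru}, gives $C\cdot C\ge\chi(C)$ for every embedded $J$-holomorphic curve $C$ other than a
leaf \cite[Section~2]{BG}. Next, the generic transversality theorem is proved anew for this
restricted class of $J$ \cite[Section~3]{BG}. Finally, McDuff's classification \cite{MC} supplies
a ruling of $M$, which is matched with one of the foliations.

Here we give a simpler proof of both theorems. From \cite{BG} we keep the choice of $J$, the idea
of adding the contributions of the two foliations, and the use of Reeb stability. Our observation
is that the inequality of the first step, once written in terms of Chern numbers, holds for
singular spheres too, and follows by differentiating the Cauchy--Riemann equation once. It
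therefore controls all Gromov limits, and $J$ need not be generic. This removes the second step.
The third becomes unnecessary as well. When $S\cdot S=0$, the limit spheres are leaves and cover
$M$, so the foliation is already the ruling. The case $S\cdot S>0$ is reduced to this one by
letting three points collide.

The only results on holomorphic curves that we quote are the similarity principle and the four
textbook facts listed in Section~\ref{sec: existence}. None of them involves a foliation, and all
of them also underlie McDuff's theorem.

Section~\ref{sec: chern} contains the bound on Chern numbers. In Section~\ref{sec: existence} we
prove the standard existence result for holomorphic spheres through given points. The two are
combined in Section~\ref{sec: main}.

\section{Chern numbers of $J$-holomorphic spheres}\label{sec: chern}
Let $J$ be an almost complex structure on $M$. A non-constant $J$-holomorphic map
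$u\colon S^2\to M$ is \emph{simple} if it does not factor through a holomorphic map $S^2\to S^2$
of degree greater than one. The image $C$ of a simple map $u$ will be called a \emph{$J$-sphere}.
It carries the homology class $[C]=u_*[S^2]$, and we call it \emph{embedded} if $u$ is an
embedding. We write $c_1(C)$ for $\langle c_1(TM),[C]\rangle$.

In this section $M$ has a symplectic pair and $J$ is \emph{split}, which means that it is
compatible with $\Omega_+$ and preserves $T\F_\omega$ and $T\F_\eta$. To obtain such a $J$, take
the direct sum of compatible complex structures on the symplectic bundles $(T\F_\omega,\eta)$ and
$(T\F_\eta,\omega)$.

The differential of a $J$-holomorphic map $u\colon S^2\to M$ then decomposes as
$du=\phi_\omega+\phi_\eta$, where $\phi_*$ is a section of the complex line bundle
$\op{Hom}_\C(TS^2,u^*T\F_*)$ for $*\in\{\omega,\eta\}$.

\begin{lemma}\label{lem: degree}
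If $\phi_*$ is not identically zero, then $\deg u^*T\F_*\ge 2$.
\end{lemma}
\begin{proof}
By symmetry we may take $*=\omega$. Local first integrals of the two foliations give coordinates
$(x,y)\in\R^2\times\R^2$ on $M$ in which $T\F_\omega=\R^2\oplus 0$ and $T\F_\eta=0\oplus\R^2$.
In these coordinates $J$ is block diagonal. Let $z=s+it$ be a holomorphic coordinate on $S^2$,
let $I(z)$ be the first block of $J(u(z))$, and put $v=x\circ u$. Then
$\partial_tv=I\partial_sv$. Differentiating in $s$ and multiplying by $I$, we find that
$\xi=\partial_sv=\phi_\omega(\partial_s)$ satisfies
\[ \partial_s\xi+I\,\partial_t\xi-I(\partial_sI)\,\xi=0. \]

The Carleman similarity principle \cite[Theorem~2.3.5]{MS} applies to any equation
$\partial_s\xi+I\partial_t\xi+K\xi=0$ with smooth matrix coefficients and $I^2=-1$. It says that
near each of its zeros $\xi=\Phi f$, where $f$ is a holomorphic function and
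$\Phi(z)\colon\C\to(\R^2,I(z))$ is a continuous family of complex linear isomorphisms. So every
zero of $\phi_\omega$ is either interior to the zero set, or isolated and of positive index. In
particular the interior of the zero set is closed, and hence empty. Counting zeros, we obtain
\[ 0\le\deg\op{Hom}_\C(TS^2,u^*T\F_\omega)=\deg u^*T\F_\omega-2. \qedhere \]
\end{proof}

For spheres tangent to a foliation we use a classical theorem.

\begin{thm}[Reeb stability, {\cite[Theorem~2.4.3]{CC}}]\label{thm: Reeb}
In a foliated four-manifold, a leaf diffeomorphic to $S^2$ has a neighbourhood $S^2\times D^2$ in
which the leaves are the spheres $S^2\times\{y\}$.
\end{thm}

\begin{prop}\label{prop: gap}
Let $J$ be split and let $C$ be a $J$-sphere, embedded or not. Then either $c_1(C)\ge4$, or
$c_1(C)=2$ and $C$ is a leaf of a characteristic foliation.
\end{prop}
\begin{proof}
Let $u$ be a simple map with image $C$. If neither $\phi_\omega$ nor $\phi_\eta$ vanishes
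identically, Lemma~\ref{lem: degree} gives
\[ c_1(C)=\deg u^*T\F_\omega+\deg u^*T\F_\eta\ge4. \]
Otherwise $u$ is a non-constant holomorphic map to a leaf $L$, regarded as a Riemann surface.
Such a map is onto, and $L$ is a sphere by the Riemann--Hurwitz formula. The degree is one
because $u$ is simple. By Theorem~\ref{thm: Reeb} the normal bundle of $L$ is trivial, so
$c_1(C)=\chi(L)=2$.
\end{proof}

\section{Existence of $J$-holomorphic spheres}\label{sec: existence}
In this section $(M,\Omega)$ is any closed connected symplectic four-manifold, and $\JJ$ is the
space of \emph{all} compatible almost complex structures, with the $C^\infty$ topology.

By a \emph{$J$-cusp curve} of class $A\in H_2(M;\Z)$ we mean a list of $J$-spheres
$C_1,\dots,C_N$, with $N\ge1$ and repetitions allowed, such that $\sum[C_i]=A$. Thus a $d$-fold
cover counts as $d$ components. The cusp curve passes through a point if some $C_i$ does. We need
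the following facts.

\begin{enumerate}
\item[(a)] \emph{Positivity of intersections and adjunction}
\cite[Theorems~2.6.3 and~2.6.4]{MS}. Distinct $J$-spheres $C$ and $C'$ satisfy $C\cdot C'\ge0$.
The number $C\cdot C-c_1(C)$ equals $-2$ if $C$ is embedded, and is non-negative otherwise.

\item[(b)] \emph{Gromov compactness} \cite[Theorem~5.3.1]{MS}. If $J_n\to J$ in $\JJ$, any
sequence of $J_n$-spheres of class $A$ has a subsequence which converges, in the Hausdorff
distance, to the union of the components of a $J$-cusp curve of class $A$. If $N=1$, suitable
parametrisations converge in $C^\infty$ to a simple map with image $C_1$.

\item[(c)] \emph{Automatic transversality} (\cite[Theorem~1]{HLS}; see \cite[Section~2.2]{W} for
point constraints). Let $C$ be an embedded $J$-sphere with $C\cdot C=k\ge-1$, and let $\pp$ be a
tuple of $k+1$ distinct points of $C$. For every $(J',\pp')$ near $(J,\pp)$ there is a
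$J'$-sphere through $\pp'$ which is $C^\infty$-close to $C$.\footnote{The normal Cauchy--Riemann
operator of $C$ is onto by \cite{HLS}, with kernel of real dimension $2(k+1)$. A non-zero element
of the kernel has at most $k$ zeros, so evaluation at $k+1$ points is an isomorphism and the
implicit function theorem applies.}

\item[(d)] \emph{Generic paths} \cite[Theorems~3.1.6 and~3.1.8]{MS}. Any two non-empty open
subsets of $\JJ$ are joined by a smooth path $(J_\tau)_{\tau\in[0,1]}$ with the following
property. For each class $B$ and each $m\ge0$, consider the tuples $(\tau,u,z_1,\dots,z_m)$ with
$u$ a simple $J_\tau$-holomorphic map of class $B$ and $z_i\in S^2$. Modulo reparametrisation,
they form a manifold $\mathcal W_m(B)$ of dimension $2c_1(B)+2m-1$, possibly with boundary, on
which $\tau$ and $u(z_i)$ are smooth. It is empty if this dimension is negative.
\end{enumerate}

The next proposition is well known, and the argument goes back to Gromov \cite{G} and McDuff
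\cite{MC}; see also \cite{W}. We include the proof to show that nothing beyond (a)--(d) is
involved.

\begin{prop}\label{prop: existence}
Let $S\subset(M,\Omega)$ be an embedded symplectic sphere with $S\cdot S=k\ge-1$, so that
$c_1(S)=k+2$. For every $J\in\JJ$ and any $k+1$ distinct points of $M$, there is a $J$-cusp curve
of class $[S]$ through these points which either has $N\ge2$ components or is an embedded sphere
isotopic to $S$.
\end{prop}
\begin{proof}
Let $\mathcal P$ be the connected manifold of tuples of $k+1$ distinct points of $M$; it is a
single point if $k=-1$. Let $\mathcal G\subset\JJ\times\mathcal P$ be the set of pairs $(J,\pp)$
such that some embedded $J$-sphere isotopic to $S$, as an oriented surface, passes through $\pp$.
It is non-empty, because $S$ is holomorphic for some element of $\JJ$, and it is open by (c).

If $(J,\pp)$ lies in the closure of $\mathcal G$, then (b) gives a $J$-cusp curve of class $[S]$
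through $\pp$. When $N=1$, this curve is embedded by (a). It is then a smooth limit of embedded
spheres isotopic to $S$, so it is isotopic to $S$ and $(J,\pp)\in\mathcal G$. It therefore
suffices to prove that $\mathcal G$ is dense.

Take non-empty open sets $U_0\times V_0\subset\mathcal G$ and
$U_1\times V_1\subset\JJ\times\mathcal P$, and join $U_0$ to $U_1$ by a path $J_\tau$ as in (d).
The case $m=0$ of (d) shows that every $J_\tau$-sphere has $c_1\ge1$. For $m=c_1(B)\ge1$, the
evaluation map
\[ \mathcal W_m(B)\to[0,1]\times M^m \]
goes from a manifold of dimension $4m-1$ to one of dimension $4m+1$. By Sard's theorem, the graph
of a generic path $[0,1]\to M^m$ misses its image. There are countably many classes $B$, and
finitely many ways to select $m$ points out of $k+1$. Hence there is a path $\pp_\tau$ in
$\mathcal P$ from $V_0$ to $V_1$ such that, for every $\tau$, each $J_\tau$-sphere $C$ contains
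at most $c_1(C)-1$ of the points of $\pp_\tau$.

If $C_1,\dots,C_N$ is a $J_\tau$-cusp curve of class $[S]$ through $\pp_\tau$, then
\[ k+1\le\sum_{i=1}^N\bigl(c_1(C_i)-1\bigr)=k+2-N, \]
so $N=1$. By the second paragraph, the set of $\tau$ with $(J_\tau,\pp_\tau)\in\mathcal G$ is
closed. It is also open and contains $0$, so it contains $1$. Thus $\mathcal G$ meets
$U_1\times V_1$.
\end{proof}

\section{Proof of the theorems}\label{sec: main}
We return to a symplectic pair $(\omega,\eta)$ on $M$, and fix an arbitrary split almost complex
structure $J$.

\begin{proof}[Proof of Theorem~\ref{thm: minimal}]
By Proposition~\ref{prop: gap}, the Chern numbers of the components of a $J$-cusp curve cannot
add up to $1$ or $3$. By Proposition~\ref{prop: existence}, no embedded symplectic sphere in
$(M,\Omega_+)$ has self-intersection $-1$ or $+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}(1)]
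Here $c_1(S)=2$, so by Proposition~\ref{prop: gap} every $J$-cusp curve of class $[S]$ has a
single component, which is a leaf. By Proposition~\ref{prop: existence}, every point of $M$ lies
on a spherical leaf of class $[S]$ which is isotopic to $S$. These leaves all belong to the same
foliation, because the integral of $\omega$ is zero on a compact leaf of $\F_\omega$ and non-zero
on a compact leaf of $\F_\eta$. Exchanging $\omega$ and $\eta$ if necessary, we conclude that all
leaves of $\F_\omega$ are spheres isotopic to $S$.

Let $\pi\colon M\to\Sigma$ be the projection to the leaf space of $\F_\omega$.
Theorem~\ref{thm: Reeb} provides charts for $\Sigma$ and local trivialisations of $\pi$. By
shrinking the discs we can separate any two leaves, so $\Sigma$ is a closed surface and $\pi$ is
a sphere bundle. The distribution $T\F_\eta$ is integrable and complementary to the compact
fibres, so it is a flat connection. Its parallel transport preserves the area form $\eta$ of the
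fibres, since
\[ \mathcal L_X\eta=d\iota_X\eta+\iota_Xd\eta=0 \]
for every vector field $X$ tangent to $\F_\eta$. Hence $\pi$ is a flat symplectic bundle.

For later use, note that the same formula for $\omega$ and vertical $X$ shows that
$\omega=\pi^*\sigma$ for an area form $\sigma$ on $\Sigma$.
\end{proof}

For the second part we pass to a sphere of least self-intersection, as McDuff does in \cite{MC}.
The adjunction computation in the next proof is an easy case of those in \cite{LZ}, and the
collision of points is an elementary form of Mori's bend and break.

\begin{lemma}\label{lem: zero}
If $(M,\Omega_+)$ contains an embedded symplectic sphere of positive self-intersection, then it
contains one of self-intersection zero.
\end{lemma}
\begin{proof}
Let $k$ be the least non-negative self-intersection of an embedded symplectic sphere, and let $A$
be the class of a sphere realising it. We saw in the proof of Theorem~\ref{thm: minimal} that
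$k\ne1$. Suppose that $k\ge2$.

We claim that every $J$-cusp curve $C_1,\dots,C_N$ of class $A$ is a single embedded sphere. All
the products $C_i\cdot C_j$ are non-negative by (a). This includes the case $C_i=C_j$, since
$C_i\cdot C_i\ge c_1(C_i)-2\ge0$ by Proposition~\ref{prop: gap}. Therefore
\[ -2=A\cdot A-c_1(A)\ge\sum_{i=1}^N\bigl(C_i\cdot C_i-c_1(C_i)\bigr). \]
Some term of the sum is negative, so by (a) some $C_i$ is an embedded symplectic sphere. Each of
the other components has Chern number at least $2$, whence
\[ 0\le C_i\cdot C_i=c_1(C_i)-2\le k-2(N-1). \]
The minimality of $k$ forces $N=1$, which proves the claim.

Now take a chart centred at a point $p\in M$, and a basis $e_1,e_2$ of the complex vector space
$(T_pM,J)$. Since $k+1\ge3$, Proposition~\ref{prop: existence} and the claim give, for all large
$n$, a $J$-sphere of class $A$ through the points $0$, $e_1/n$ and $e_2/n$ of the chart. By (b)
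and the claim, a subsequence has parametrisations $u_n$ converging in $C^\infty$ to an embedding
$u$.

Fix $j\in\{1,2\}$, and choose $a_n,b_n\in S^2$ with $u_n(a_n)=0$ and $u_n(b_n)=e_j/n$. As $u$ is
injective, both sequences converge to $a=u^{-1}(p)$. In a coordinate around $a$, we may assume
that $(b_n-a_n)/|b_n-a_n|$ converges to a unit vector $w$. Convergence in $C^1$ gives
\[ \frac{e_j}{n\,|b_n-a_n|}=\frac{u_n(b_n)-u_n(a_n)}{|b_n-a_n|}\longrightarrow d_au(w)\ne0. \]
So both $e_1$ and $e_2$ lie in the image of $d_au$, which is a complex line. This contradiction
shows that $k=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}(2)]
By Lemma~\ref{lem: zero}, there is a flat symplectic sphere bundle $\pi\colon M\to\Sigma$ as in
the proof of (1). If the oriented surface $\Sigma$ had positive genus, then $\pi_2(M)$ would be
generated by a fibre, and we would have $S\cdot S=0$. Hence $\Sigma$ is a sphere and the flat
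connection has no holonomy. Parallel transport from a fibre $F$ identifies $M$ with
$\Sigma\times F$. Under this identification $\omega$ and $\eta$ are the pull-backs of the area
forms $\sigma$ and $\eta|_F$ of the two factors.
\end{proof}

\begin{rem}
Conversely, an oriented sphere bundle over a closed oriented surface $\Sigma$ has a symplectic
pair with the fibres as leaves if it is trivial or $\Sigma$ has positive genus
\cite[Theorem~1.4]{BG}. For completeness we recall the construction given there. The trivial
bundle has the product pair. There is only one other bundle, the unit sphere bundle of an
oriented rank three vector bundle with $w_2\ne0$. In positive genus, choose
$\alpha,\beta\in H^1(\Sigma;\Z/2)$ with $\alpha\beta\ne0$. The sum of the real line bundles with
first Stiefel--Whitney classes $\alpha$, $\beta$ and $\alpha+\beta$ is a flat $SO(3)$-bundle with
$w_2=\alpha^2+\alpha\beta+\beta^2=\alpha\beta\ne0$. On its unit sphere bundle, the round area
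form of the fibres and an area form of $\Sigma$ induce the required pair.
\end{rem}

\end{document}
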